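\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Liouville theorems and gradient estimates for subquadratic
Hamilton-Jacobi systems up to the Sobolev hyperbola}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bidaut-V\'eron and Garc\'{\i}a-Huidobro conjectured that the system
\[
-\Delta u_1=|\nabla u_2|^p,\qquad -\Delta u_2=|\nabla u_1|^q,\qquad pq>1,
\]
has only constant solutions in $\R^N$, $N\ge3$. They proved this for $p,q\ge1$ in a
range of Serrin type, where there are not even nonconstant supersolutions. We prove it
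for $1\le p,q\le2$ whenever $\frac1{p+1}+\frac1{q+1}\ge\frac{N-1}N$, with no
condition of sign, growth or symmetry. In dimension three we cover all
$p,q\le2$. We deduce universal pointwise estimates of the gradients, and we show that
beyond the Serrin range an isolated singularity is either removable or has
exactly the self-similar rate. The proof combines a Bernstein inequality for the
system with a sharp bound on the fluxes.
\end{abstract}

\tableofcontents

\section{Introduction}

This article is concerned with the $C^2$ solutions of
\begin{equation}\label{one}
\left\{\begin{array}{c}
-\Delta u_1=|\nabla u_2|^p,\\
-\Delta u_2=|\nabla u_1|^q,
\end{array}\right.
\end{equation}
in a domain $\Omega\subset\R^N$, $N\ge3$, where $p\ge q>0$ and $pq>1$. No sign is
imposed on $u_1,u_2$. We set
\[
\sigma_1=\frac{p+1}{pq-1},\qquad \sigma_2=\frac{q+1}{pq-1},\qquad
q_2=\frac{N+p}{(N-1)p}.
\]

For the equation $-\Delta u=|\nabla u|^q$, $q>1$, Lions \cite{Li} proved by
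Bernstein's method that
$|\nabla u(x)|\le C\dist(x,\partial\Omega)^{-1/(q-1)}$. In particular the entire
solutions are constant; see \cite{BGV} for quasilinear operators. In
(\ref{one}) the source of each equation depends on the gradient of the other
unknown, and the maximum principle behind this argument is lost.

Singular solutions of (\ref{one}) were constructed in \cite{CR}, and the problem with
forcing terms was studied in \cite{ABL}. Liouville theorems for other systems with
gradient terms can be found in \cite{Fi,FPS}. The work closest to ours is
\cite{BG}. There Bidaut-V\'eron and Garc\'{\i}a-Huidobro describe the radial
solutions of (\ref{one}), raise the problem of upper estimates for the nonradial ones,
and conjecture that all entire solutions are constant. They prove the conjecture
for $1\le q<q_2$, by an integral method which also applies to supersolutions.

Such a method cannot cross the curve $q=q_2$, which plays the role of the Serrin
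exponent. For the Lane-Emden problems, the passage from the Serrin range to the Sobolev range
is due to Gidas and Spruck \cite{GS} for the equation; for the system see
\cite{SZ,So} and the recent preprint \cite{OA}. Since (\ref{one}) is of first order in
$(\nabla u_1,\nabla u_2)$, the corresponding \emph{Sobolev hyperbola} is
$\frac1{p+1}+\frac1{q+1}=\frac{N-1}N$. Our main result reaches this
curve, and includes it.

\begin{theorem}\label{liou}
Let $N\ge3$, $p\ge q>0$, $pq>1$. Assume that either

(i) $q\le q_2$, or

(ii) $1\le q\le p\le2$ and
\begin{equation}\label{hyp}
\frac1{p+1}+\frac1{q+1}\ge\frac{N-1}N .
\end{equation}
Then every solution of (\ref{one}) in $\R^N$ is constant.
\end{theorem}

The essential case is (ii). For $N\ge6$ the condition $p\le2$ follows from
$q\ge1$ and (\ref{hyp}). Since $q_2>1$ when $p<\frac N{N-2}$, the two cases together
cover all the exponents with $\max(p,q)\le\frac{N+1}{N-1}$. In particular
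\emph{the conjecture holds in $\R^3$ for all $p,q\le2$.}

As a consequence we obtain the analogue of Lions' estimate. As far as we know, no pointwise
bound of the gradients was available for nonradial solutions, even for $q<q_2$.

\begin{theorem}\label{grad}
Under the assumptions of Theorem \ref{liou}, there is $C=C(N,p,q)$ such that every
solution of (\ref{one}) in a domain $\Omega\ne\R^N$ satisfies
\begin{equation}\label{est}
|\nabla u_1(x)|\le C\dist(x,\partial\Omega)^{-\frac{p+1}{pq-1}},\qquad
|\nabla u_2(x)|\le C\dist(x,\partial\Omega)^{-\frac{q+1}{pq-1}}.
\end{equation}
Moreover (\ref{est}) and the conclusion of Theorem \ref{liou} remain true for all exponents in a
neighbourhood of $(p,q)$.
\end{theorem}

Near an isolated singularity at $0$, integrating (\ref{est}) gives
$u_i=O(1+|x|^{1-\sigma_i})$ if $\sigma_i\ne1$, and $u_i=O(|\ln|x||)$ if $\sigma_i=1$.
For positive solutions, \cite[Theorem 1.2]{BG} gave these bounds for the spherical means.
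When $q>q_2$ the gradients also satisfy a lower bound. Let
\[
M=\max\bigl(|\nabla u_1|^{1/\sigma_1},|\nabla u_2|^{1/\sigma_2}\bigr).
\]

\begin{theorem}\label{sing}
Assume (ii) of Theorem \ref{liou} and $q>q_2$. Let $(u_1,u_2)$ solve (\ref{one}) in
$B_{r_0}\setminus\{0\}$. Then either it extends to a $C^2$ solution in $B_{r_0}$, or there
are $c,C>0$ such that
\[
\frac cr\le\max_{|x|=r}M(x)\le\frac Cr\qquad\text{for all small }r>0 .
\]
\end{theorem}

In \textbf{Section \ref{crit}} we reduce Theorems \ref{liou} and \ref{grad} to the study of entire
solutions with bounded gradients.

\textbf{Section \ref{super}} deals with supersolutions. We prove case (i), and we show that for
every $q>q_2$ the Liouville property can be destroyed by changing the coefficients of
the system inside a ball. Thus case (ii) depends on the exact form of the equations. We then
prove a sharp linear bound for the two fluxes, which is special to the hyperbola.

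In \textbf{Section \ref{bern}} we compute the Laplacian of a suitable combination $W$ of
$|\nabla u_1|^{q+1}$ and $|\nabla u_2|^{p+1}$. We do not get a maximum principle. We get
$\Delta W^\gamma\ge-\Lambda W^\gamma$, with a power $\gamma<1$ and an explicit $\Lambda$.

In \textbf{Section \ref{entire}} we put the two facts together. The Bernstein inequality
prevents $W$ from decreasing quickly around a maximum point, and the resulting fluxes are
larger than Section \ref{super} allows. The choice of the parameters is verified in the
Appendix.

Theorem \ref{sing} is proved in \textbf{Section \ref{local}}. We do not settle the whole conjecture;
\textbf{Section \ref{ext}} lists the exponents which are left out.

\section{Critical exponents and scaling}\label{crit}

We have $p\sigma_2=1+\sigma_1$, $q\sigma_1=1+\sigma_2$ and $\sigma_2\le\sigma_1$. System
(\ref{one}) is invariant under
\begin{equation}\label{scal}
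u_i(x)\longmapsto \ell^{\sigma_i-1}u_i(\ell x),\qquad i=1,2,\quad \ell>0,
\end{equation}
which changes $M(x)$ into $\ell M(\ell x)$. Since $pq\ne1$, any two positive constant
coefficients can be put in front of the right hand sides by multiplying $u_1,u_2$ by
constants. The two critical conditions read
\[
q\le q_2\iff\sigma_1\ge N-1,\qquad\qquad
(\ref{hyp})\iff\sigma_1+\sigma_2\ge N-1 .
\]
The Sobolev hyperbola is the curve on which
$\int(|\nabla u_1|^{q+1}+|\nabla u_2|^{p+1})$ is invariant under (\ref{scal}). It differs from the curve
$q=q^*$ of \cite{BG}, which is $\sigma_1+\sigma_2=2(N-1)$ and lies in the Serrin range.

The next reduction follows the method of Pol\'a\v cik, Quittner and Souplet \cite{PQS}.

\begin{proposition}\label{red}
Suppose that, for given $(p,q)$, every solution of (\ref{one}) in $\R^N$ with bounded gradients is
constant. Then for all exponents close to $(p,q)$, estimate (\ref{est}) holds and every entire solution is
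constant.
\end{proposition}

\begin{proof}
If (\ref{est}) fails, there are exponents $(p_k,q_k)\to(p,q)$ and solutions in domains $\Omega_k$ such that
$M_k\dist(\cdot,\partial\Omega_k)>2k$ at some point. By the doubling lemma \cite[Lemma 5.1]{PQS},
there is a point $x_k$ with the same property, and such that $M_k\le2M_k(x_k)$ in $B(x_k,k/M_k(x_k))$.
We move $x_k$ to the origin, subtract the values of the solution there, and apply
(\ref{scal}) with $\ell=1/M_k(x_k)$. This gives solutions in $B_k$ with $M\le2$ and $M(0)=1$.
By elliptic estimates a subsequence converges in $C^2_{loc}$ to an entire solution
with exponents $(p,q)$, with $M\le2$ and $M(0)=1$. This is a contradiction. The last assertion
follows from (\ref{est}) in large balls.
\end{proof}

From now on we work with the subharmonic functions $U=-u_1$ and $V=-u_2$. The mean of a function $f$ on the sphere
$|x|=r$ is denoted by $\overline f(r)$, and its mean on the unit ball by $\langle f\rangle$.

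\section{Upper estimates for supersolutions}\label{super}

\subsection{The Serrin range}

For $q\ge1$ the following estimates are essentially those of \cite[Section 6]{BG}, and rest on the
test function method, see \cite{BP}. To include $q<1$ we use the self-improvement of reverse H\"older
inequalities, as in \cite{IN}.

\begin{lemma}\label{int}
Let $p\ge q>0$, $pq>1$, and let $U,V\in C^2(\R^N)$ satisfy $\Delta U\ge|\nabla V|^p$ and
$\Delta V\ge|\nabla U|^q$. Then
\begin{equation}\label{mass}
\int_{B_R}\Delta U\le CR^{N-1-\sigma_1},\qquad \int_{B_R}\Delta V\le CR^{N-1-\sigma_2}
\qquad\text{for all }R>0,
\end{equation}
with $C=C(N,p,q)$. If $q\le q_2$, then $U$ and $V$ are constant.
\end{lemma}

\begin{proof}
Below, $1\le r<s\le2$, and $c,C$ depend only on $N,p,q$. We use twice a standard fact, obtained by
iterating along the radii $2-2^{-j}$. If $\varphi\ge0$ is bounded on $[1,2]$ and $0<\delta<1$, then
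\begin{equation}\label{iter}
\varphi(r)\le A(s-r)^{-c}\varphi(s)^{1-\delta}\ \text{ for all }r<s
\quad\Longrightarrow\quad\varphi(1)\le C(c,\delta)A^{1/\delta}.
\end{equation}
A cut-off function gives
\begin{equation}\label{cut}
\int_{B_r}\Delta U\le\frac C{s-r}\int_{B_s\setminus B_r}|\nabla U|,
\end{equation}
and likewise for $V$. Fix $\tau\in(1,\frac N{N-1})$. In $B_{(r+s)/2}$, write $U$ as the Newtonian
potential of $\Delta U$ plus a harmonic function. By (\ref{cut}) and the interior estimates for
harmonic functions,
\[
\|\nabla U\|_{L^\tau(B_r)}\le C(s-r)^{-c}\|\nabla U\|_{L^1(B_s)} .
\]
If $q<1$, we interpolate $L^1$ between $L^q$ and $L^\tau$, and (\ref{iter}) yields
$\|\nabla U\|_{L^1(B_1)}\le C\|\nabla U\|_{L^q(B_2)}$. For $q\ge1$ this is H\"older's inequality.
Only the subharmonicity of $U$ was used, so by scaling and covering
\[
\|\nabla U\|_{L^1(B_r)}\le C(s-r)^{-c}\|\nabla U\|_{L^q(B_s)}
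\le C(s-r)^{-c}\Bigl(\int_{B_s}\Delta V\Bigr)^{1/q}.
\]

Let $\mu(r)=\int_{B_r}\Delta U$. Divide $[r,s]$ into three equal parts, and apply successively (\ref{cut}), the last
inequality, and (\ref{cut}) for $V$. Since $p>1$ and $|\nabla V|^p\le\Delta U$, we get
\begin{equation}\label{loop}
\mu(r)\le C(s-r)^{-c}\bigl(\mu(s)-\mu(r)\bigr)^{1/(pq)} .
\end{equation}
Hence $\mu(1)\le C$ by (\ref{iter}), and the first bound in (\ref{mass}) follows by scaling. The second
one follows from the first, from (\ref{cut}) for $V$ and from H\"older's inequality.

If $\sigma_1>N-1$, then $\mu\equiv0$ by (\ref{mass}). If $\sigma_1=N-1$, then $\mu$ is bounded, and
(\ref{loop}) gives after scaling $\mu(R)\le C(\mu(2R)-\mu(R))^{1/(pq)}\to0$ as $R\to\infty$; again
$\mu\equiv0$. In both cases $\nabla V=0$, and then $\nabla U=0$.
\end{proof}

The range $q\le q_2$ is optimal in a strong sense.

\begin{proposition}\label{opt}
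Let $q>q_2$. There exist positive continuous functions $a_1,a_2$, equal to $1$ outside $B_1$, and
nonconstant $U,V\in C^2(\R^N)$ such that
$\Delta U=a_1|\nabla V|^p$ and $\Delta V=a_2|\nabla U|^q$.
\end{proposition}

\begin{proof}
Since $\sigma_2\le\sigma_1<N-1$, there is a radial solution in $\R^N\setminus\{0\}$ with
${U^*}'=A_1r^{-\sigma_1}$, ${V^*}'=A_2r^{-\sigma_2}$ and $A_1,A_2>0$; see \cite[Proposition 2.2]{BG}.
We redistribute the mass of $\Delta U^*$ in $B_{1/2}$. This gives a smooth radial $U_0$ with
$\Delta U_0>0$, $U_0=c_1|x|^2$ near $0$, and $\nabla U_0=\nabla U^*$ outside $B_{1/2}$. Define $V_0$ and $c_2$
in the same way. Let $U_1=U_0+\varepsilon x_1\chi$, where $\chi\in C_c^\infty(B_1)$ equals $1$ near $0$. For small
$\varepsilon>0$ we have $\Delta U_1>0$, and $U_1$ has a unique critical point $x_0\neq0$, near which
$U_1$ and $V_0$ are quadratic.

For $m>0$ choose a radial, H\"older continuous, compactly supported $g_m$ with zero integral, such that $g_m=1-|x|^m$
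near $0$ and $g_m<1$ for $x\ne0$. Then $g_m=\Delta h_m$ with $h_m\in C_c^2(\R^N)$. Put
\[
U=U_1-2Nc_1\delta^2h_p(x/\delta),\qquad V=V_0-2Nc_2\delta^2h_q((x-x_0)/\delta).
\]
For small $\delta$ no new critical point appears. The functions $\Delta U$ and $|\nabla V|^p$ are positive
except at $0$, and near $0$ both are multiples of $|x|^p$. The same holds for $\Delta V$ and
$|\nabla U|^q$ at $x_0$, with $|x-x_0|^q$. The quotients $a_1,a_2$ have the required properties.
\end{proof}

\subsection{A sharp bound on the hyperbola}

The points $(\bar p,\bar q)$ of the hyperbola with $\bar p\ge\bar q\ge1$ are given by
\begin{equation}\label{par}
\bar p=\frac{1+\alpha}\beta=\frac N\beta-1,\qquad \bar q=\frac{1+\beta}\alpha=\frac N\alpha-1,\qquad
\alpha+\beta=N-1,\quad \frac{N-2}2\le\beta\le\frac{N-1}2 .
\end{equation}
For these exponents $(\sigma_1,\sigma_2)=(\alpha,\beta)$.

\begin{lemma}\label{flux}
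Assume (\ref{par}). If $U,V\in C^2(\R^N)$ satisfy $\Delta U\ge\beta|\nabla V|^{\bar p}$ and
$\Delta V\ge\alpha|\nabla U|^{\bar q}$, then
$r^\alpha\overline U'(r)+r^\beta\overline V'(r)\le2$ for all $r>0$. In particular
\begin{equation}\label{2N}
\langle\Delta U+\Delta V\rangle\le2N .
\end{equation}
\end{lemma}

\begin{proof}
Set $S=r^\alpha\overline U'\ge0$, $T=r^\beta\overline V'\ge0$ and $t=\ln r$. By Jensen's inequality and (\ref{par}),
\[
S_t\ge\beta(T^{\bar p}-S),\qquad T_t\ge\alpha(S^{\bar q}-T).
\]
By convexity, $\beta T^{\bar p}\ge\beta+(1+\alpha)(T-1)$ and $\alpha S^{\bar q}\ge\alpha+(1+\beta)(S-1)$.
Adding, we find
\[
(S+T-2)_t\ge S+T-2 .
\]
By (\ref{mass}), $S$ and $T$ are bounded. Hence $S+T\le2$ everywhere. At $r=1$ this is (\ref{2N}), because
$\langle\Delta U\rangle=N\overline U'(1)$.
\end{proof}

The constant $2$ is that of the singular solution $U'=r^{-\alpha}$, $V'=r^{-\beta}$.

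\section{A Bernstein inequality for the system}\label{bern}

Let $n=N-1$. Given $\gamma\in(0,1]$, $\theta>0$ and $v,l\in\R$, consider the quadratic polynomials
\begin{align*}
P^-_m(t)&=m\Bigl(t^2-t+\frac\theta4\Bigr)+\frac{(1-t)^2}n-(1-\gamma)(m+1)(t-v)^2,\\
P^+_{m,l}(t)&=m\Bigl(t^2+t+\frac\theta4\Bigr)+\frac{(1-t)^2}n-(1-\gamma)(m+1)(t-l)^2 .
\end{align*}
They correspond respectively to antiparallel and to parallel gradients.

\begin{definition}
The pair $(\gamma,\theta)$ is admissible for $(p,q)$ if, for some $v$ and $l$, the four polynomials
$P^-_q$, $P^-_p$, $P^+_{q,l}$, $P^+_{p,-l}$ are nonnegative on $\R$.
\end{definition}

\begin{proposition}\label{B}
Let $p\ge q\ge1$, let $(\gamma,\theta)$ be admissible, and let $a,b>0$ with $a(q+1)=b(p+1)$. Let $U,V\in C^2(\R^N)$ satisfy
\begin{equation}\label{ab}
\Delta U=aY^p,\qquad \Delta V=bX^q,\qquad\text{where }X=|\nabla U|,\ Y=|\nabla V|.
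\end{equation}
Assume that $W=X^{q+1}+Y^{p+1}\le1$. Then, in the sense of distributions,
\begin{equation}\label{Lam}
\Delta W^\gamma\ge-\Lambda W^\gamma,\qquad
\Lambda=\frac{\gamma\theta}4\,ab\,q(p+1)\,4^{-\frac{q-1}{q+1}} .
\end{equation}
\end{proposition}

\begin{proof}
(i) \emph{The Laplacian of $W$.} On the open set $\{XY>0\}$ the solution is smooth. There we define
vectors $\xi,\eta,y,z$ by
\[
\nabla U=X\xi,\qquad\nabla V=Y\eta,\qquad\nabla X=aY^p\,y,\qquad\nabla Y=bX^q\,z .
\]
Bochner's formula gives
\[
\Delta X^{q+1}=(q+1)X^{q-1}\bigl(|D^2U|^2+(q-1)|\nabla X|^2+\nabla U\cdot\nabla\Delta U\bigr).
\]
In an orthonormal basis with first vector $\xi$ we have $\nabla X=(U_{1j})_j$. This gives the usual refined Kato inequality
\[
|D^2U|^2\ge|\nabla X|^2+\sum_{j>1}U_{1j}^2+\frac{(\Delta U-U_{11})^2}n
\ge a^2Y^{2p}\Bigl(|y|^2+\frac{|y-\xi|^2}n\Bigr).
\]
Moreover $\nabla U\cdot\nabla\Delta U=abp\,X^{q+1}Y^{p-1}\,\xi\cdot z$. We add the symmetric
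formulas for $Y^{p+1}$. With $L=a(q+1)=b(p+1)$ we obtain
\begin{equation}\label{DW}
\Delta W\ge L^2X^{2q}Y^{2p}\Bigl(\frac{F_q(y;\xi,\eta)}{(q+1)X^{q+1}}+\frac{F_p(z;\eta,\xi)}{(p+1)Y^{p+1}}\Bigr),
\qquad \nabla W=LX^qY^p(y+z),
\end{equation}
where $F_m(y;\xi,\eta)=m|y|^2+m\,y\cdot\eta+|y-\xi|^2/n$.

\medskip
(ii) \emph{Reduction to collinear gradients.} The vectors $e_\pm=(\xi\pm\eta)/2$ are orthogonal, and
$|e_+|^2+|e_-|^2=1$. Put
\[
y'=y-ve_--le_+,\qquad z'=z+ve_-+le_+,
\]
so that $y'+z'=y+z$. Write $y=t_-e_-+t_+e_++y^\perp$, with $y^\perp$ orthogonal to $e_\pm$. Then
\[
F_q(y;\xi,\eta)+\frac{\theta q}4-(1-\gamma)(q+1)|y'|^2
=|e_-|^2P^-_q(t_-)+|e_+|^2P^+_{q,l}(t_+)+A|y^\perp|^2\ge0,
\]
where $A\ge0$ is the leading coefficient of $P_q^-$. Exchanging $\xi$ and $\eta$ changes the sign of $e_-$. Thus in
the same way
\[
F_p(z;\eta,\xi)+\frac{\theta p}4\ge(1-\gamma)(p+1)|z'|^2 .
\]
By the Cauchy-Schwarz inequality, $|y'|^2/X^{q+1}+|z'|^2/Y^{p+1}\ge|y+z|^2/W$. Since $L^2=ab(p+1)(q+1)$, it follows from (\ref{DW}) that
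\begin{equation}\label{point}
\Delta W-(1-\gamma)\frac{|\nabla W|^2}W\ge-\frac{\theta ab}4X^{q-1}Y^{p-1}
\bigl(q(p+1)Y^{p+1}+p(q+1)X^{q+1}\bigr).
\end{equation}

(iii) \emph{The right hand side.} Let $s=Y^{p+1}/W$, and
\[
d=\frac{p-1}{p+1}-\frac{q-1}{q+1}=\frac{2(p-q)}{(p+1)(q+1)}\ge\frac{p-q}{q(p+1)} .
\]
The last factor in (\ref{point}) equals $(q(p+1)+(p-q)(1-s))W$, hence it is at most $q(p+1)(1+d(1-s))W$. Since $W\le1$,
\[
X^{q-1}Y^{p-1}\le\bigl(s(1-s)\bigr)^{\frac{q-1}{q+1}}s^d\le4^{-\frac{q-1}{q+1}}e^{-d(1-s)} .
\]
So the right hand side of (\ref{point}) is at least $-\Lambda W/\gamma$.

\medskip
(iv) \emph{The set $\{XY=0\}$.} The right hand sides of (\ref{ab}) are locally Lipschitz. Hence $U,V$ have third derivatives, and $W$ has second
derivatives, in $L^k_{loc}$ for every finite $k$. Almost everywhere on $\{X=0\}$ we have $D^2U=0$, and therefore $Y=0$; the same holds with $X$ and $Y$
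exchanged. Thus $W$, $\nabla W$ and $\Delta W$ vanish almost everywhere on $\{XY=0\}$. Consequently, for any $\varepsilon>0$,
\[
\Delta(W+\varepsilon)^\gamma\ge-\Lambda W(W+\varepsilon)^{\gamma-1}\ge-\Lambda(W+\varepsilon)^\gamma
\quad\text{a.e. in }\R^N,
\]
and we let $\varepsilon\to0$.
\end{proof}

We shall use (\ref{Lam}) through the classical comparison with Bessel functions. Let $\nu=N/2$, and
\[
\mathcal J(\lambda)=\Gamma(\nu+1)\Bigl(\frac2\lambda\Bigr)^\nu J_\nu(\lambda)
=\sum_{j\ge0}\frac{(-\lambda^2/4)^j}{j!\,(\nu+1)\cdots(\nu+j)} .
\]

\begin{lemma}\label{bes}
Let $J_{\nu-1}>0$ on $(0,\lambda]$. If $w$ is continuous and $\Delta w\ge-\lambda^2w$ in $\R^N$, then
$\langle w\rangle\ge\mathcal J(\lambda)w(0)$.
\end{lemma}

\begin{proof}
By mollification we can assume that $w$ is smooth. The radial function
$\psi(r)=\Gamma(\nu)(\frac2{\lambda r})^{\nu-1}J_{\nu-1}(\lambda r)$ is positive on $[0,1]$, and satisfies $\psi(0)=1$ and
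$\Delta\psi=-\lambda^2\psi$. Then $r^{N-1}(\overline w'\psi-\overline w\psi')$ vanishes at $0$ and is nondecreasing. Hence
$\overline w\ge w(0)\psi$ on $[0,1]$. Finally $\langle\psi\rangle=\mathcal J(\lambda)$.
\end{proof}

\section{Entire solutions}\label{entire}

For $\alpha,\beta$ as in (\ref{par}), let
\begin{equation}\label{K}
K(\beta)=\frac{\gamma\theta}4N(1+\beta)\Bigl(\frac\alpha\beta\Bigr)^{2-\frac{4\beta}N}4^{\frac{2\alpha}N-1}.
\end{equation}
This is a decreasing function of $\beta$. Indeed the power of $\alpha/\beta\ge1$ decreases, and the logarithmic derivative of the
other factors is $\frac1{1+\beta}-\frac{2\ln4}N<0$.

Fix $\beta_0\in[\frac{N-2}2,\frac{N-1}2]$, and $\lambda>0$ such that $J_{\nu-1}>0$ on $(0,\lambda]$. We set
$\alpha_0=N-1-\beta_0$ and
\begin{equation}\label{Q}
\begin{gathered}
R=\frac\lambda{\sqrt{K(\beta_0)}},\qquad \kappa=\max(1+\beta_0,N\gamma),\qquad c_0=\alpha_0R^{1+\beta_0-\kappa},\\
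E=\max_{0\le t\le R}\bigl(c_0t^\kappa-\beta_0t^{1+\alpha_0}\bigr),\qquad
Q=\alpha_0R^{1+\beta_0}\mathcal J(\lambda)^{\frac\kappa{N\gamma}}-E .
\end{gathered}
\end{equation}

\begin{proposition}\label{criterion}
Assume (ii) of Theorem \ref{liou}. Suppose that $(\gamma,\theta)$ is admissible for $(p,q)$, that $p\le N/\beta_0-1$, and that
$Q>2N$. Then every solution of (\ref{one}) in $\R^N$ with bounded gradients is constant.
\end{proposition}

\begin{proof}
(i) \emph{Normalization.} Let $\bar p=\max(p,\frac{N+1}{N-1})\le2$, and define $\alpha,\beta,\bar q$ by (\ref{par}). Then
\[
p\le\bar p,\qquad q\le\bar q\le2,\qquad\beta_0\le\beta\le\alpha\le\alpha_0 .
\]
Here $q\le\bar q$ follows from (\ref{hyp}) if $\bar p=p$, and from $\bar q=\bar p$ otherwise. Set
\[
h=\frac{p+1}{q+1},\qquad \rho=\Bigl(\frac{h\alpha}\beta\Bigr)^{1/N}R\ge R,\qquad
a=\beta R^{-\alpha}\rho^{1+\alpha},\qquad b=\alpha\rho^{-\beta}R^{1+\beta}.
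\]
Then $a/b=h$, as required in Proposition \ref{B}.

Suppose that there is a nonconstant solution with bounded gradients. After multiplication by constants, it gives a
solution of (\ref{ab}). Under the scaling (\ref{scal}), $\sup W$ varies continuously from $0$ to $\infty$. So we can assume that
$\sup W=1$. We put $w=W^\gamma$.

\medskip
(ii) \emph{Lower bound for $\langle w\rangle$.} Let $\tau=1-2\beta/N=\frac{\bar p-1}{\bar p+1}\le\frac13$. Then
$ab=\alpha\beta R^2(h\alpha/\beta)^\tau$, and the constant in (\ref{Lam}) is
\[
\Lambda=\frac{\gamma\theta}4\alpha\beta R^2\Bigl(\frac\alpha\beta\Bigr)^\tau
(p+1)^{1+\tau}\,q\,(q+1)^{-\tau}\,4^{-\frac{q-1}{q+1}} .
\]
For fixed $\alpha,\beta$ this expression increases with $p$. It also increases with $q\in[1,2]$, because its logarithmic derivative is
\[
\frac1q-\frac\tau{q+1}-\frac{2\ln4}{(q+1)^2}\ge\frac1q\Bigl(1-\frac29-\ln2\Bigr)>0 .
\]
Its value at $(\bar p,\bar q)$ is $K(\beta)R^2$. Therefore $\Lambda\le K(\beta_0)R^2=\lambda^2$. Proposition \ref{B} and Lemma \ref{bes} give
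\begin{equation}\label{low}
\langle w\rangle\ge\mathcal J(\lambda)\,w(0).
\end{equation}

(iii) \emph{Upper bound for $\langle w\rangle$.} Since $X,Y\le1$, we have $X^q\ge X^{\bar q}$ and $Y^p\ge Y^{\bar p}$. Hence
\[
\Delta(R^\alpha U)=\beta\rho^{1+\alpha}Y^p\ge\beta|\nabla(\rho^\beta V)|^{\bar p},\qquad
\Delta(\rho^\beta V)=\alpha R^{1+\beta}X^q\ge\alpha|\nabla(R^\alpha U)|^{\bar q}.
\]
By Lemma \ref{flux}, the function $G=\beta\rho^{1+\alpha}Y^p+\alpha R^{1+\beta}X^q$ satisfies $\langle G\rangle\le2N$.

Write again $Y^{p+1}=sW$, and let $t=RW^{1/N}\in[0,R]$. Since $\frac p{p+1}\le\frac{1+\alpha}N$ and
$\frac q{q+1}\le\frac{1+\beta}N$, we have $Y^p\ge sW^{(1+\alpha)/N}$ and $X^q\ge(1-s)W^{(1+\beta)/N}$. As $\rho\ge R$,
\[
G\ge\min\bigl(\beta t^{N-\beta},\alpha t^{N-\alpha}\bigr)
\ge\min\bigl(\beta_0t^{1+\alpha_0},\alpha_0t^{1+\beta_0}\bigr).
\]
The second inequality holds because $\zeta\mapsto\zeta t^{N-\zeta}$ is log-concave on $[\beta_0,\alpha_0]$ for $t>0$. By the definition of $c_0$ and $E$, it follows that
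\[
G\ge c_0t^\kappa-E=\alpha_0R^{1+\beta_0}w^{\frac\kappa{N\gamma}}-E .
\]
Since $\kappa\ge N\gamma$, Jensen's inequality and (\ref{low}) yield
\[
2N\ge\langle G\rangle\ge\alpha_0R^{1+\beta_0}\bigl(\mathcal J(\lambda)w(0)\bigr)^{\frac\kappa{N\gamma}}-E .
\]
The origin is arbitrary and $\sup w=1$. Hence $2N\ge Q$, which is a contradiction.
\end{proof}

The following lemma is proved in the Appendix.

\begin{lemma}\label{choice}
For every $N\ge3$ and every $(p,q)$ satisfying (ii) of Theorem \ref{liou}, one can choose $\gamma,\theta,\beta_0,\lambda$ so
that the assumptions of Proposition \ref{criterion} hold.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{liou} and \ref{grad}]
Entire solutions with bounded gradients are constant. In case (i) this follows from Lemma \ref{int}, and in case (ii) from Proposition
\ref{criterion} and Lemma \ref{choice}. Proposition \ref{red} then gives both theorems.
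\end{proof}

\section{Behaviour near an isolated singularity}\label{local}

In this section $q>q_2$, that is $\sigma_2\le\sigma_1<N-1$. For a solution in a punctured ball we set
\[
H(r)=r\max_{|x|=r}M(x).
\]
If $H$ is bounded near $0$, then the fluxes of $\nabla u_i$ through $|x|=r$ tend to $0$ with $r$, and (\ref{one}) holds
across the origin in the sense of distributions.

\begin{lemma}\label{rem}
There is $\varepsilon_0=\varepsilon_0(N,p,q)>0$ such that the singularity is removable whenever $H\le\varepsilon_0$ near $0$.
\end{lemma}

\begin{proof}
By scaling we can assume that $H\le\varepsilon\le\varepsilon_0\le1$ on $(0,1]$. Then
$|\Delta u_i|\le(\varepsilon/|x|)^{1+\sigma_i}$ in $B_1$, with $1<1+\sigma_i<N$. The Newtonian potential of this source has a gradient
bounded by $C\varepsilon^{1+\sigma_i}|x|^{-\sigma_i}$. The harmonic remainder has a gradient bounded by $C\varepsilon^{\sigma_i}$ on $\partial B_1$,
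hence in $B_1$. Thus
\[
|x|^{\sigma_i}|\nabla u_i|\le C\varepsilon^{\sigma_i}(\varepsilon+|x|^{\sigma_i}).
\]
If $\varepsilon_0$ is small, this gives $H\le\varepsilon/2$ on $(0,\delta]$, with $\delta$ independent of $\varepsilon$. By iteration,
$M\le C|x|^{k-1}$ for some $k\in(0,1)$.

Starting from such a bound, the same decomposition gives
$|\nabla u_i|\le C(|x|^{k(1+\sigma_i)-\sigma_i}+|\ln|x||)$ near $0$. So $k$ can be replaced by any number smaller than
$\min(1,k(1+1/\sigma_1))$. After finitely many steps $\Delta u_i\in L^s(B_1)$ for some $s>N$. The gradients are then H\"older continuous,
and the solution is $C^2$ by Schauder's estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}]
By Theorem \ref{grad}, $H$ is bounded near $0$. Suppose that the singularity is not removable, and that $H(r_k)\to0$ for some
$r_k\to0$. By Lemma \ref{rem}, $H$ exceeds $\varepsilon_0$ at arbitrarily small radii. So for large $k$ there is a first
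$s_k>r_k$ with $H(s_k)=\varepsilon_0$, and $s_k\to0$. We apply (\ref{scal}) with $\ell=s_k$ and subtract constants. A subsequence converges to a
solution in $\R^N\setminus\{0\}$ for which $H$ is bounded and $H(1)=\varepsilon_0$. We can also assume that $r_k/s_k\to r_*$.

If $r_*=0$, the limit satisfies $H\le\varepsilon_0$ on $(0,1]$, and its singularity is removable by Lemma \ref{rem}. If $r_*>0$, both of its gradients
vanish on $|x|=r_*$. The divergence theorem then gives $\int_{B_{r_*}}(|\nabla u_1|^q+|\nabla u_2|^p)=0$, so the limit is constant near $0$.
In both cases we obtain a nonconstant entire solution, which contradicts Theorem \ref{liou}.
\end{proof}

\section{Extensions and remaining cases}\label{ext}

(1) The proof of Proposition \ref{red} allows bounded forcing terms $f_1,f_2$ in the right hand sides of (\ref{one}), since they
disappear in the rescaled limit. Under the assumptions of Theorem \ref{liou} we get
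\[
M(x)\le C\Bigl(\dist(x,\partial\Omega)^{-1}+\|f_1\|_\infty^{1/(1+\sigma_1)}+\|f_2\|_\infty^{1/(1+\sigma_2)}\Bigr).
\]

(2) Within the range (\ref{hyp}), Theorem \ref{liou} leaves out the exponents $q>q_2$ with $q<1$, and also, for $N=3,4,5$, those with
$p>2$. When $q<1$, Jensen's inequality is not available in Lemma \ref{flux}, and the right hand side of (\ref{point}) is singular.
The restriction $p\le2$ comes from the size of the constants.

(3) The hyperbola is not the exact boundary of the Liouville property, by the last assertion of Theorem \ref{grad}. We make no claim on the
exponents which lie far above it.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{choice}]
From $q\ge1$ and (\ref{hyp}) we have $1\le q\le p\le m_0$, where $m_0=\min(2,\frac{N+2}{N-2})$. The polynomials $P^-_m$ and $P^+_{m,l}$ are affine in
$m$. So their nonnegativity on an interval of values of $m$ needs only to be checked at the end points. We always take $\gamma\ge\frac12$, and then their leading coefficients are positive for $m\ge1$.

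\medskip
$\bullet$ \emph{The case $N\ge8$.} We take
\[
\gamma=\frac{2N+1}{2N+10},\qquad\theta=1,\qquad v=\frac12,\qquad l=0,\qquad\beta_0=\nu-1,\qquad\alpha_0=\nu .
\]
Then $N/\beta_0-1=m_0$. We have $P^-_m\ge0$ because $(1-\gamma)(m+1)\le m$. Since $3t=2(t+\frac12)-(1-t)$,
\[
9t^2\le\Bigl(n+\frac4m\Bigr)\Bigl(m\bigl(t+\tfrac12\bigr)^2+\frac{(1-t)^2}n\Bigr).
\]
So $P^+_{m,0}\ge0$ as soon as $(m+1)(n+\frac4m)\le2N+10$. The left hand side equals $2N+6$ for $m=1$, and
$2N+10+\frac4{N-2}-\frac{16}{N+2}$ for $m=m_0$. Hence $(\gamma,\theta)$ is admissible.

Let $\lambda$ be the first positive zero of $J_\nu'$. It is classical that $\lambda>\nu$ and $J_\nu(\lambda)=\sup_{x>0}|J_\nu(x)|$. Moreover
$J_{\nu-1}(x)=J_\nu'(x)+\frac\nu xJ_\nu(x)>0$ on $(0,\lambda]$. We have
\[
K(\beta_0)=\frac\gamma2\nu^2\Bigl(\frac\nu{\nu-1}\Bigr)^{2/\nu}\le\frac{\nu^2}2,
\]
because $\gamma\le\frac{\nu-1}\nu$. Hence $R\ge\sqrt2>\alpha_0/\beta_0$. Also $N\gamma\ge1+\alpha_0$, since $N^2-6N-10\ge0$.
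Thus $\kappa=N\gamma$ and $E=0$. By Stirling's inequality $\Gamma(\nu+1)\ge\sqrt{2\pi\nu}(\nu/e)^\nu$,
\[
\frac Q\nu\ge\sqrt{2\pi}\;\frac{\nu-1}\nu\;\nu^{1/6}\Bigl(\frac{2\sqrt2}e\Bigr)^\nu
\Bigl(1+\frac9{4\nu+1}\Bigr)^{\nu/2}\Bigl(\nu^{1/3}\sup_{x>0}|J_\nu(x)|\Bigr).
\]
Landau \cite{La} proved that $\nu^{1/3}\sup_{x>0}|J_\nu(x)|$ increases with $\nu$. The other factors are nondecreasing too.
So it is enough to take $\nu=4$. Since $J_4(5.3)>0.399$,
\[
\frac Q\nu\ge\frac34\sqrt{8\pi}\;\frac{64}{e^4}\Bigl(\frac{26}{17}\Bigr)^2\cdot0.399>4.1,
\]
and therefore $Q>4\nu=2N$.

\medskip
$\bullet$ \emph{The case $3\le N\le7$.} We take
\[
\theta=\frac{nm_0}{nm_0+1},\qquad v=\frac{nm_0+2}{2(nm_0+1)},
\]
so that $P^-_{m_0}$ is a positive multiple of $(t-v)^2$. We split dimension $6$ into the case (6a), where $p\le\frac{13}7$, and the case
(6b), where $p>\frac{13}7$. In case (6b), (\ref{hyp}) gives $q<\frac{31}{29}<1.07$.

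For a polynomial $At^2+Bt+C$ let $D=4AC-B^2$. The first table gives the parameters and lower bounds for $D$.
\[
\begin{array}{c|ccccc|ccc}
N&m_0&\theta&v&\gamma&l&D(P^-_1)&D(P^+_{1,-l})&D(P^+_{m_0,-l})\\\hline
3&2&4/5&3/5&1/2&0&0.039&1.39&2.59\\
4&2&6/7&4/7&1/2&0&0.020&0.61&0.76\\
5&2&8/9&5/9&8/15&0&0.018&0.34&0.11\\
6\mathrm a&2&10/11&6/11&3/5&0&0.024&0.32&0.05\\
6\mathrm b&2&10/11&6/11&6/11&1/21&0.015&0.23&0.018\\
7&9/5&54/59&32/59&9/14&0&0.023&0.27&0.08
\end{array}
\]
In case (6b) we have in addition $D(P^+_{1,l})>0.023$ and $D(P^+_{1.07,l})>0.003$. Hence $(\gamma,\theta)$ is admissible in every case.

The second table gives $\beta_0$ and $\lambda$, and the quantities (\ref{K}) and (\ref{Q}) rounded to the digits shown.
\[
\begin{array}{c|ccc|ccccc|c}
N&\beta_0&\lambda&\kappa&K(\beta_0)&R&\mathcal J(\lambda)&E&Q&2N\\\hline
3&1&2.4&2&0.378&3.904&0.5306&0&6.55&6\\
4&4/3&3&7/3&0.921&3.126&0.4321&0.390&8.56&8\\
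5&5/3&3.6&8/3&1.803&2.681&0.3496&0.734&10.58&10\\
6\mathrm a&21/10&4.2&18/5&2.939&2.450&0.2814&0.012&13.11&12\\
6\mathrm b&2&4.2&36/11&2.924&2.456&0.2814&0.356&12.15&12\\
7&5/2&4.8&9/2&4.368&2.297&0.2256&0&14.50&14
\end{array}
\]
The values of $\mathcal J$ come from its alternating series. For $N=3$ and $N=7$ we have $\kappa=1+\alpha_0$ and $c_0\le\beta_0$, so $E=0$. In the other rows
\[
E=c_0\Bigl(1-\frac\kappa{1+\alpha_0}\Bigr)\Bigl(\frac{c_0\kappa}{\beta_0(1+\alpha_0)}\Bigr)^{\frac\kappa{1+\alpha_0-\kappa}} .
\]
For $N=3,\dots,7$ the first positive zero of $J_{\nu-1}$ is larger than $3.1$, $3.8$, $4.4$, $5.1$, $5.7$ respectively, hence larger than $\lambda$.
In every row $p\le N/\beta_0-1$ and $Q>2N$. This completes the proof.
\end{proof}

\end{document}
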